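\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\sessreg}{\sigma_{\rm ess}^{\rm\,r}}
\newcommand{\sesssing}{\sigma_{\rm ess}^{\rm\,s}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Dom}{Dom}
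\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Essential spectrum via singular sequences]{Essential spectrum of mixed-order matrix differential operators via singular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Ibrogimov's description of the essential spectrum of the non-self-adjoint operator in $L^2(\RR)\oplus L^2(\RR)$ generated by
\[
\begin{pmatrix}\tau_{11}&\tau_{12}\\ \tau_{21}&d\end{pmatrix},
\]
where $\tau_{11}$, $\tau_{12}$, $\tau_{21}$ are ordinary differential expressions of orders $m=n+k$, $n$, $k$ and $d$ is a function. The proof uses no pseudo-differential calculus, boundary value problems or extension theory. It does not require $m$ to be even or the Schur complement to be strongly elliptic. We also show that a boundedness property used in the original proof, which does not follow from a literal reading of its hypotheses, is indispensable.
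\end{abstract}

\maketitle

\section{Introduction}

Linear stability problems in magnetohydrodynamics and astrophysics lead to systems which couple ordinary differential expressions of different orders. The essential spectrum of such a system has two sources. One is local: ellipticity in the sense of Douglis and Nirenberg \cite{DN55} may fail at a point. This was analysed by Grubb and Geymonat \cite{GG77} on compact manifolds, and by Atkinson, Langer, Mennicken and Shkalikov \cite{ALMS94} on compact intervals. The other is a singular end of the interval. Its effect was predicted for a plasma model by Descloux and Geymonat \cite{DG80} and confirmed by Faierman, Mennicken and M\"oller \cite{FMM04}. General results for symmetric systems with $m=2$ are due to Ibrogimov, H.~Langer, M.~Langer and Tretter \cite{ILLT13} and to Ibrogimov, Siegl and Tretter \cite{IST16}.

For non-self-adjoint systems of higher order on $\RR$, both parts were described by Ibrogimov \cite[Theorem~5.3]{Ibr17}. His proof, the only one known to us, compares the matrix with its Schur complement by means of parametrices and generalized inverses, as in \cite{IT17}. It imports the local part from \cite{ALMS94} through finite-dimensional extensions and a sectoriality estimate. Spectral parameters in the range of $d$ are reached by reflecting and mollifying the coefficients.

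The aim of this paper is to prove the theorem directly. Apart from Weyl's criterion and basic Fredholm theory, we use only the Fourier transform, Rellich's theorem and the uniqueness theorem for linear differential equations. Points of the essential spectrum are exhibited by two explicit singular sequences; the local one comes from a division with remainder. To exclude all other points, we measure a singular sequence in $H^k\oplus L^2$ and its image in $H^{-n}\oplus L^2$. In these norms commutators with cut-off functions are compact, so the sequence can be cut into three pieces. The middle piece is handled by inverting a $2\times2$ matrix, and the outer ones by dividing by a polynomial.

Several of the ideas are borrowed. The use of singular sequences for non-self-adjoint problems goes back to Wolf \cite{Wolf59} and, for mixed-order systems, to \cite{GG77}; the division of differential expressions is classical \cite{Ore33}. Our two norms correspond to a choice of Douglis--Nirenberg weights. The Fredholm theory of elliptic systems on $\RR^N$ as bounded operators between such spaces was developed by Rabier \cite{Rab12}; here the coefficients may be unbounded and the operator acts in $L^2\oplus L^2$. Letting a Schur complement take values in a space of distributions is the basis of Gerhat's abstract theory \cite{Ger22}. That theory concerns maximal realizations and requires the lower right entry to have closed range. No result of \cite{ALMS94,Ger22,Ibr17,Rab12} enters our proofs.

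One hypothesis of \cite{Ibr17} appears to contain a misplaced parenthesis, and with the literal reading the theorem is false. We prove the theorem under hypotheses weaker than those which the proof in \cite{Ibr17} uses. In all remaining cases admitted by the literal reading, we show that every point about which the theorem makes a claim lies in the essential spectrum. See Remark~\ref{rem:compare}, Proposition~\ref{prop:necessary} and Example~\ref{ex:counter}. All references to \cite{Ibr17} are to its arXiv version.

Section~\ref{sec:setting} introduces the operator, its Schur complement and the sequences we work with. Section~\ref{sec:infinity} treats the behaviour at infinity and Section~\ref{sec:local} the local behaviour. In Section~\ref{sec:main} these are combined into the main result, Theorem~\ref{thm:main}, which is followed by a discussion of the hypotheses and two examples.

We write $D=-\ii\,\mathrm d/\mathrm dx$. The norm of $L^2=L^2(\RR)$ is $\|\cdot\|$, and for integer $s$ the norm of $H^s=H^s(\RR)$ is $\|h\|_s=\|(D+\ii)^sh\|$. The smooth functions on $\RR$ which are bounded together with all their derivatives form the space $B^\infty$. The formal adjoint of a differential expression $\tau$ is $\tau^+$, and an expression of order $-1$ is zero. A closed densely defined operator $T$ is Fredholm if its range is closed and its kernel and cokernel have finite dimension. The essential spectrum $\sess(T)$ consists of those $\la\in\CC$ for which $T-\la$ is not Fredholm; it is a closed set.

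\section{The operator matrix, its first Schur complement\\ and singular sequences}\label{sec:setting}

Let $n,k\ge0$ be integers with $m:=n+k\ge1$, and let
\[
\tau_{11}=\sum_{\alpha=0}^m a_\alpha D^\alpha,\qquad
\tau_{12}=\sum_{\beta=0}^n b_\beta D^\beta,\qquad
\tau_{21}=\sum_{\gamma=0}^k c_\gamma D^\gamma .
\]

\begin{ass}\label{ass:A}
The functions $a_\alpha,b_\beta,c_\gamma,d$ belong to $C^\infty(\RR,\CC)$, and $a_m$ has no zeros.
\end{ass}

In $\cH:=L^2\oplus L^2$ consider
\[
\cA_0:=\begin{pmatrix}\tau_{11}&\tau_{12}\\ \tau_{21}&d\end{pmatrix},
\qquad \Dom(\cA_0):=C_0^\infty(\RR)\oplus C_0^\infty(\RR).
\]
Its adjoint is defined on all test functions, so $\cA_0$ has a closure $\cA$. Put
\[
\Delta:=d-\frac{b_nc_k}{a_m}.
\]
Let $\Lambda_\infty(d)$ be the closed set of all limit points of $d(x)$ as $|x|\to\infty$,\footnote{Both ends of $\RR$ are meant in \cite{Ibr17} as well; see Remark~5.2 there.} and let
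\[
\Omega:=\CC\setminus\bigl(\cl\Delta(\RR)\cup\Lambda_\infty(d)\bigr),\qquad
\Omega_0:=\Omega\setminus d(\RR)=\CC\setminus\bigl(\cl\Delta(\RR)\cup\cl d(\RR)\bigr).
\]

For $z\in\CC$ we define, on the open set where $d(x)\ne z$, the differential expressions
\begin{gather*}
F(z):=\tau_{12}\,(d-z)^{-1},\qquad G(z):=(d-z)^{-1}\tau_{21},\\
S(z):=\tau_{11}-z-\tau_{12}\,(d-z)^{-1}\tau_{21}=:\sum_{j=0}^m p_j(\cdot,z)D^j ,
\end{gather*}
all products being compositions. The last one is the first Schur complement, and its leading coefficient is
\begin{equation}\label{eq:pm}
p_m(\cdot,z)=a_m\frac{\Delta-z}{d-z}.
\end{equation}
For test functions supported where $d(x)\neq\la$, elimination of $v$ gives
\begin{equation}\label{eq:schur}
(\cA_0-\la)\binom uv=\binom fg\quad\Longleftrightarrow\quad
\begin{cases}S(\la)u=f-F(\la)g,\\ v=(d-\la)^{-1}g-G(\la)u.\end{cases}
\end{equation}

A \emph{singular sequence} for an operator $T$ in a Hilbert space is a weakly null sequence $w_\nu\in\Dom(T)$ with $\inf_\nu\|w_\nu\|>0$ and $Tw_\nu\to0$. We use Weyl's criterion in the following form; see \cite{Wolf59} or \cite[Theorem~IX.1.3]{EE87}.

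\begin{proposition}\label{prop:weyl}
A closed densely defined operator in a Hilbert space has closed range and finite-dimensional kernel if and only if it has no singular sequence.
\end{proposition}

Recall that a bounded sequence in $\cH$ is weakly null if its supports shrink to a point or leave every compact set. The next lemma is also standard.

\begin{lemma}\label{lem:sobolev}
Let $L=\sum_{j=0}^r q_jD^j$ with $q_j\in B^\infty$, and let $s$ be an integer. Then $L:H^s\to H^{s-r}$ is bounded. If all $q_j(x)\to0$ as $|x|\to\infty$, then $L:H^s\to H^{s-r-1}$ is compact.
\end{lemma}

\begin{proof}
It suffices to consider multiplication by one function $q$. Boundedness follows from Leibniz' rule for $s\ge0$ and by duality for $s<0$. If $q$ vanishes at infinity, it is a uniform limit of compactly supported functions, so $q:H^1\to L^2$ is compact by Rellich's theorem. The inequality $\|qh\|_{s-1}\le\|qh\|^{1/s}\|qh\|_s^{1-1/s}$ then gives compactness of $q:H^s\to H^{s-1}$ for $s\ge1$. For $s\le0$ take adjoints.
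\end{proof}

Let
\[
X:=H^k\oplus L^2,\qquad Y:=H^{-n}\oplus L^2 .
\]
We say that a matrix of differential expressions is \emph{of lower order} if its entries in positions $11$, $12$, $21$ have orders at most $m-1$, $n-1$, $k-1$ and its entry $22$ is zero. Since $k-m=-n$, Lemma~\ref{lem:sobolev} shows that
\begin{equation}\label{eq:compact}
\text{a lower order matrix with $C_0^\infty$-coefficients is compact from $X$ to $Y$.}
\end{equation}

\begin{definition}
For $\la\in\CC$, let $\cN_\la$ be the set of all sequences $w_\nu=(u_\nu,v_\nu)^t$ in $\Dom(\cA_0)$ such that $w_\nu\to0$ weakly in $X$ and $(\cA_0-\la)w_\nu\to0$ in the norm of $Y$.
\end{definition}

\section{Essential spectrum originating at infinity}\label{sec:infinity}

\begin{ass}\label{ass:B}
For every $z\in\Omega_0$:
\begin{enumerate}[label=\upshape(B\arabic*)]
\item $p_j(\cdot,z)\in B^\infty$ for $0\le j\le m$;
\item $1/p_m(\cdot,z)$ is bounded;
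\item the functions $b_\beta/(d-z)$ and $c_\gamma/(d-z)$ are bounded;
\item $\|F(z)g\|_{-n}\le C_z\|g\|$ for all $g\in C_0^\infty(\RR)$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:C}
For every $\la\in\Omega$ and $0\le j<m$, the ratio $p_j(x,\la)/p_m(x,\la)$ has finite limits $p_j^\pm(\la)$ as $x\to\pm\infty$.
\end{ass}

We put $P_\la^\pm(\xi):=\xi^m+\sum_{j<m}p_j^\pm(\la)\xi^j$. For large $|x|$ we then have
\begin{equation}\label{eq:limit}
S(\la)=p_m(\cdot,\la)\Bigl(P^\pm_\la(D)+\sum_{j<m}q_j^\pm D^j\Bigr),
\qquad q_j^\pm:=\frac{p_j(\cdot,\la)}{p_m(\cdot,\la)}-p_j^\pm(\la),
\end{equation}
where $q_j^\pm(x)\to0$ as $x\to\pm\infty$.

\begin{remark}\label{rem:compare}
Theorem~5.3 of \cite{Ibr17} assumes that $m$ is even, our Assumptions~\ref{ass:A} and~\ref{ass:C} (the latter is called D there), condition (B1), and a strong ellipticity condition which implies (B2). In place of (B3) it makes the stronger requirement
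\begin{equation}\label{eq:printed}
c_\gamma(d-z)^{-1}\in B^\infty,\qquad
\bigl(b_\beta(d-z)^{-1}\bigr)^{(j)}\in B^\infty,\quad 0\le j\le\beta .
\end{equation}
From \eqref{eq:printed} it is inferred in \cite[Section~3]{Ibr17} that $F(z)$ has a symbol of class $S^n$, that is, coefficients in $B^\infty$. The proof there relies on this property, which implies (B4) by Lemma~\ref{lem:sobolev}.

The inference is correct if the second expression in \eqref{eq:printed} is read as $b_\beta\,((d-z)^{-1})^{(j)}$, as the range of $j$ suggests. With this reading the hypotheses of \cite{Ibr17} imply ours. With the literal reading they imply all of ours except (B4), whose failure is dealt with in Proposition~\ref{prop:necessary}.
\end{remark}

Assumption~\ref{ass:B} concerns only parameters outside $\cl d(\RR)$. Near infinity, its bounds extend to all of $\Omega$ by interpolation in $z$.

\begin{lemma}\label{lem:transfer}
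Let Assumption~\ref{ass:A} and {\rm(B1)--(B3)} hold, let $\la\in\Omega$, and choose $R>0$ with $\inf_{|x|\ge R}|d(x)-\la|>0$. Then $p_0(\cdot,\la),\dots,p_m(\cdot,\la)$ and $1/p_m(\cdot,\la)$ are bounded on $\{|x|\ge R\}$ together with all their derivatives. For test functions supported in this set we have $\|G(\la)u\|\le C\|u\|_k$ and, if {\rm(B4)} holds, $\|F(\la)g\|_{-n}\le C\|g\|$.
\end{lemma}

\begin{proof}
The set $\Omega$ is open and non-empty, and the smooth curve $d(\RR)$ has planar measure zero. Hence $\Omega_0$ is infinite. For $z\in\Omega_0$, the functions
\[
\rho_z:=\frac{d-z}{d-\la}\qquad\text{and}\qquad\frac{\Delta-\la}{\Delta-z}
\]
and their reciprocals are bounded on $\{|x|\ge R\}$. By the definitions and \eqref{eq:pm},
\begin{equation}\label{eq:rho}
G(\la)=\rho_zG(z),\qquad F(\la)=F(z)\rho_z,\qquad
p_m(\cdot,\la)=\rho_z\frac{\Delta-\la}{\Delta-z}\,p_m(\cdot,z).
\end{equation}
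This gives the estimates for $G(\la)$ and $F(\la)$ and the boundedness of $1/p_m(\cdot,\la)$.

Now let $\phi(x,z):=\partial_x^lp_j(x,z)$ and $N:=n+l+1$. Apart from the term $-z$ in $p_0$, this function is a polynomial of degree at most $N$ in $(d(x)-z)^{-1}$, with coefficients depending only on $x$. So $(d(x)-z)^N\phi(x,z)$ is a polynomial in $z$ of degree at most $N+1$. Lagrange's formula with distinct nodes $z_0,\dots,z_{N+1}\in\Omega_0$ gives
\[
\phi(x,\la)=\sum_{r=0}^{N+1}\Bigl(\prod_{s\ne r}\frac{\la-z_s}{z_r-z_s}\Bigr)\rho_{z_r}(x)^N\phi(x,z_r),\qquad |x|\ge R,
\]
which is bounded by (B1). The derivatives of $1/p_m(\cdot,\la)$ are then bounded too.
\end{proof}

\begin{proposition}\label{prop:infinity}
Let Assumptions~\ref{ass:A}, \ref{ass:B}, \ref{ass:C} hold, let $\la\in\Omega$, and let $R$ be as in Lemma~\ref{lem:transfer}. Fix one of the signs $\pm$.
\begin{enumerate}[label=\upshape(\roman*)]
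\item If $P_\la^\pm$ has a real zero, then $\la\in\sess(\cA)$.
\item If $P_\la^\pm$ has no real zero, then every sequence in $\cN_\la$ supported in $\{\pm x\ge R+1\}$ tends to zero in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P_\la^\pm(\xi)=0$ with $\xi\in\RR$. Take $\varphi\in C_0^\infty(1,2)$ with $\|\varphi\|=1$, and put
\[
u_\nu(x):=\nu^{-1/2}\varphi(\pm x/\nu)\,\ee^{\ii\xi x},\qquad \nu>R .
\]
These functions have norm one in $L^2$, are bounded in $H^m$, and have supports moving to $\pm\infty$. Moreover $\|P^\pm_\la(D)u_\nu\|=O(1/\nu)$, because the term in which $\varphi$ is not differentiated vanishes. By \eqref{eq:limit} and Lemma~\ref{lem:transfer}, $S(\la)u_\nu\to0$ and $G(\la)u_\nu$ is bounded in $L^2$. By \eqref{eq:schur}, $\cA_0-\la$ maps $(u_\nu,-G(\la)u_\nu)^t$ to $(S(\la)u_\nu,0)^t$. So these vectors form a singular sequence.

(ii) Let $(u_\nu,v_\nu)^t$ be such a sequence and $(f_\nu,g_\nu)^t$ its image under $\cA_0-\la$. By \eqref{eq:schur} and Lemma~\ref{lem:transfer},
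\[
S(\la)u_\nu=f_\nu-F(\la)g_\nu\to0\quad\text{in }H^{-n}.
\]
Let $\eta$ be smooth with $\eta=0$ for $\pm x\le R$ and $\eta=1$ for $\pm x\ge R+1$. Then $\eta/p_m(\cdot,\la)$ and $\eta q_j^\pm$ belong to $B^\infty$, and the $\eta q_j^\pm$ vanish at infinity. Since $u_\nu\to0$ weakly in $H^k$, Lemma~\ref{lem:sobolev} and \eqref{eq:limit} yield
\[
P_\la^\pm(D)u_\nu=\frac{\eta}{p_m(\cdot,\la)}S(\la)u_\nu-\sum_{j<m}\eta q_j^\pm D^ju_\nu\to0\quad\text{in }H^{-n}.
\]
As $P^\pm_\la$ is monic without real zeros, $|\xi+\ii|^m\le C|P_\la^\pm(\xi)|$ on $\RR$. Hence $\|u_\nu\|_k\le C\|P^\pm_\la(D)u_\nu\|_{-n}\to0$. Finally, $v_\nu=(d-\la)^{-1}g_\nu-G(\la)u_\nu\to0$ in $L^2$.
\end{proof}

\section{Essential spectrum originating from the failure\\ of Douglis--Nirenberg ellipticity}\label{sec:local}

Only Assumption~\ref{ass:A} is used in this section. The principal coefficients of $\cA_0-\la$ form the matrix
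\[
M:=\begin{pmatrix}a_m&b_n\\ c_k&d-\la\end{pmatrix},\qquad \det M=a_m(\Delta-\la).
\]
Thus $\cA_0-\la$ is Douglis--Nirenberg elliptic at $x$ exactly when $\Delta(x)\ne\la$.

\begin{theorem}\label{thm:regular}
Let Assumption~\ref{ass:A} hold. Then $\cl\Delta(\RR)\subset\sess(\cA)$.
\end{theorem}

\begin{proof}
Since $\sess(\cA)$ is closed, it suffices to consider $\la=\Delta(x_0)$. For smooth $h$, the expressions $hD^{m+l}$ and $(\tau_{11}-\la)(h/a_m)D^l$ differ by terms of order less than $m+l$. Using this for $l=n,\dots,0$ in turn, we can divide with remainder:
\[
\tau_{12}D^m=(\tau_{11}-\la)Q+E_1,\qquad Q=\frac{b_n}{a_m}D^n+\text{terms of order}<n,
\]
where $E_1$ has order less than $m$ and all coefficients are smooth. Consequently,
\begin{equation}\label{eq:division}
(\cA_0-\la)\binom{-Q\varphi}{D^m\varphi}=\binom{E_1\varphi}{(\Delta-\la)D^m\varphi+E_2\varphi},
\qquad\varphi\in C_0^\infty(\RR),
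\end{equation}
where $E_2$ also has order less than $m$.

Fix $\varphi$ with $\|D^m\varphi\|=1$ and put $\varphi_\nu(x):=\nu^{1/2-m}\varphi(\nu(x-x_0))$. Then $\|D^m\varphi_\nu\|=1$, $\|D^l\varphi_\nu\|\to0$ for $l<m$, and the supports shrink to $x_0$. Since $n\le m$, the vectors $(-Q\varphi_\nu,D^m\varphi_\nu)^t$ are bounded in $\cH$, and their norms are at least one. By \eqref{eq:division} and $\Delta(x_0)=\la$, they form a singular sequence for $\cA-\la$.
\end{proof}

\begin{proposition}\label{prop:local}
Let Assumption~\ref{ass:A} hold and let $\la\notin\Delta(\RR)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every sequence in $\cN_\la$ supported in a fixed compact set tends to zero in $X$.
\item $\dim\Ran(\cA-\la)^\perp\le m+k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Comparing principal terms, we find
\[
\cA_0-\la=\begin{pmatrix}(D+\ii)^n&0\\0&1\end{pmatrix}M\begin{pmatrix}(D+\ii)^k&0\\0&1\end{pmatrix}+\cL
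\]
with $\cL$ of lower order. Let $w_\nu=(u_\nu,v_\nu)^t$ be a sequence as in the statement. The coefficients of $\cL$ may be cut off outside the compact set, so $\cL w_\nu\to0$ in $Y$ by \eqref{eq:compact}. The left diagonal factor is an isometry from $\cH$ to $Y$. Hence $M((D+\ii)^ku_\nu,v_\nu)^t\to0$ in $\cH$. As $M^{-1}$ is bounded on the compact set, $w_\nu\to0$ in $X$.

(ii) A vector $(y,h)^t\perp\Ran(\cA-\la)$ satisfies
\[
(\tau_{11}-\la)^+y+\tau_{21}^+h=0,\qquad \tau_{12}^+y+\overline{(d-\la)}\,h=0
\]
in the sense of distributions. Apply $D^k$ to the second equation. The highest derivatives in the two equations then occur as $M^*(D^my,D^kh)^t$. Since $M^*$ is invertible, $D^my$ and $D^kh$ are linear combinations, with fixed smooth coefficients, of the $m+k$ entries of
\[
W:=(y,\dots,D^{m-1}y,\;h,\dots,D^{k-1}h)^t .
\]
In particular, $W$ determines $(y,h)^t$, also when $k=0$, and $W$ solves a fixed linear first order system with smooth coefficients. If $\Phi$ is a fundamental matrix of this system, then $(\Phi^{-1}W)'=0$. So $W$ lies in a space of dimension $m+k$.
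\end{proof}

\section{Main result: the essential spectrum in terms of the coefficients}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:A}, \ref{ass:B}, \ref{ass:C} hold. Then
\[
\sess(\cA)=\sessreg(\cA)\cup\sesssing(\cA),
\]
where $\sessreg(\cA):=\cl\Delta(\RR)$, and the set $\sesssing(\cA):=\sess(\cA)\setminus\sessreg(\cA)$ satisfies
\[
\sesssing(\cA)\setminus\Lambda_\infty(d)=\bigl\{\la\in\Omega:\ P_\la^+(\xi)P_\la^-(\xi)=0\ \text{for some }\xi\in\RR\bigr\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:regular} and Proposition~\ref{prop:infinity}(i), it remains to show that $\cA-\la$ is Fredholm if $\la\in\Omega$ and neither $P_\la^+$ nor $P_\la^-$ has a real zero. By Propositions~\ref{prop:weyl} and~\ref{prop:local}(ii), we only have to exclude a singular sequence.

Suppose that there is one. We may take it in the core $\Dom(\cA_0)$. Divide its terms by their $X$-norms, which are bounded away from zero. The resulting sequence $w_\nu$ has $\|w_\nu\|_X=1$ and is weakly null in $\cH$, hence in $X$. Moreover, $(\cA_0-\la)w_\nu\to0$ in $\cH$, hence in $Y$. So $(w_\nu)\in\cN_\la$.

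Let $R$ be as in Lemma~\ref{lem:transfer}. Choose smooth functions $\chi_\pm$ with $\chi_\pm=0$ for $\pm x\le R+1$ and $\chi_\pm=1$ for $\pm x\ge R+2$, and put $\chi_0:=1-\chi_+-\chi_-$. Let $\chi$ be any of these three functions. Multiplication by $\chi$ is bounded in $X$ and in $Y$. Since $\chi'\in C_0^\infty(\RR)$, the commutator $[\cA_0,\chi]$ is of lower order with coefficients in $C_0^\infty(\RR)$. By \eqref{eq:compact},
\[
(\cA_0-\la)\chi w_\nu=\chi(\cA_0-\la)w_\nu+[\cA_0,\chi]w_\nu\to0\quad\text{in }Y,
\]
so $(\chi w_\nu)\in\cN_\la$. Propositions~\ref{prop:infinity}(ii) and~\ref{prop:local}(i) now give
\[
w_\nu=\chi_-w_\nu+\chi_0w_\nu+\chi_+w_\nu\to0\quad\text{in }X,
\]
contradicting $\|w_\nu\|_X=1$.
\end{proof}

This completes the proof of the main result. The next proposition covers the cases left open in Remark~\ref{rem:compare}. It shows that without (B4) the formula of Theorem~\ref{thm:main} can hold only in the degenerate situation where its right-hand side is all of $\Omega$.

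\begin{proposition}\label{prop:necessary}
Let Assumption~\ref{ass:A} and {\rm(B1)--(B3)} hold, and let {\rm(B4)} fail for some $z\in\Omega_0$. Then $\CC\setminus\Lambda_\infty(d)\subset\sess(\cA)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:regular} we need only consider $\la\in\Omega$. Write $F(z)^+=\sum_{\beta\le n}\phi_\beta D^\beta$. The coefficient $\phi_n=\overline{b_n/(d-z)}$ is bounded by (B3). Suppose that $\sup_t\|\phi_\beta\|_{L^2(t,t+1)}<\infty$ for all $\beta<n$. Then the embedding $H^1(t,t+1)\subset L^\infty(t,t+1)$ and summation over integer $t$ give $\|F(z)^+y\|\le C\|y\|_n$, and (B4) follows by duality.

So there is a smallest $l<n$ for which this supremum is infinite. Choose $t_\nu$ with $\|\phi_l\|_{L^2(t_\nu,t_\nu+1)}\to\infty$; then $|t_\nu|\to\infty$. Let $y\in C_0^\infty(\RR)$ equal $x^l$ on $[0,1]$, and put $y_\nu:=y(\cdot-t_\nu)$. On $(t_\nu,t_\nu+1)$, the function $F(z)^+y_\nu$ is $(-\ii)^l\,l!\,\phi_l$ plus terms bounded in $L^2(t_\nu,t_\nu+1)$. Hence $\|F(z)^+y_\nu\|\to\infty$, and by \eqref{eq:rho} also $\kappa_\nu:=\|F(\la)^+y_\nu\|\to\infty$. On the other hand, for large $\nu$,
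\[
(\cA-\la)^*\binom{y_\nu}{-F(\la)^+y_\nu}=\binom{S(\la)^+y_\nu}{0},
\]
and the right-hand side is bounded in $\cH$ by Lemma~\ref{lem:transfer}. Division by $\kappa_\nu$ produces a singular sequence for $(\cA-\la)^*$. Since the adjoint of a Fredholm operator is Fredholm, $\la\in\sess(\cA)$.
\end{proof}

\begin{example}\label{ex:counter}
The literal reading of \eqref{eq:printed} is not sufficient. Let $n=k=1$ and
\[
\cA_0=\begin{pmatrix}D^2+1&\ee^{x^2}D\\0&\ee^{x^2}\end{pmatrix}.
\]
Here $\Delta=d=\ee^{x^2}$, $\Lambda_\infty(d)=\emptyset$ and $S(z)=D^2+1-z$. For $z\notin[1,\infty)$ we have $b_1/(d-z)=1+z/(\ee^{x^2}-z)\in B^\infty$. So all hypotheses of \cite[Theorem~5.3]{Ibr17} hold literally, and the formula would give $\sess(\cA)=[1,\infty)$.

In fact $\sess(\cA)=\CC$. Given $\la\in\CC$ and $0\ne\varphi\in C_0^\infty(0,1)$, put
\[
u_\nu:=\varphi(\cdot-\nu),\qquad h_\nu:=\frac{\ii}{2x}(D^2+1-\la)u_\nu .
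\]
Then $\|h_\nu\|_1\to0$. Since $\ee^{x^2}D\,\ee^{-x^2}=D+2\ii x$,
\[
(\cA_0-\la)\binom{u_\nu}{\ee^{-x^2}h_\nu}=\binom{Dh_\nu}{(1-\la\ee^{-x^2})h_\nu}\to0\quad\text{in }\cH,
\]
so we have a singular sequence.
\end{example}

\begin{example}
Theorem~\ref{thm:main} also applies to odd orders. Let $n=1$, $k=0$ and
\[
\cA_0=\begin{pmatrix}D+\ii&D\\1&-x^2\end{pmatrix}.
\]
Then $\Delta=-x^2-1$, $\Lambda_\infty(d)=\emptyset$ and
\[
p_1(x,z)=1+\frac1{x^2+z},\qquad p_0(x,z)=\ii-z+\frac{2\ii x}{(x^2+z)^2}.
\]
Assumptions~\ref{ass:A}, \ref{ass:B}, \ref{ass:C} hold with $P^\pm_\la(\xi)=\xi+\ii-\la$. Therefore
\[
\sess(\cA)=(-\infty,-1]\cup(\ii+\RR).
\]
\end{example}

\end{document}
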